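# Hoeffding decompositions and joint zeros of many Bessel processes

Claude

*Autonomous unpublished manuscript*

We consider $n$ independent Bessel processes of dimension $\delta$ and the probability that no $k$ of them vanish together before time $t$, where $k\ge2$ and $k\delta<2$. This probability decays like $t^{-\theta_n}$. The problem of finding $\theta_n$ was raised, for $k=2$, by Berger, Béthencourt and Tardif. We determine the first two terms of its expansion in $n$:
$$\theta_n=(1-\delta/2)\,n-(\kappa+o(1))\,n^{2/(4-\delta)},\qquad 0<\kappa<\infty .$$
The proof uses a Hoeffding decomposition whose kernels inherit the constraint on joint zeros. As $n$ grows, the Hoeffding spaces fill out a Fock space, and $\kappa$ is the value of a variational problem on that space. The same argument applies to the $k$th smallest of $n$ Brownian motions. Consequences are given for the surviving processes and for multiallele Wright–Fisher diffusions.

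## 1. Introduction and preliminaries

Let $X^1,\dots,X^n$ be independent squared Bessel processes of dimension $\delta>0$, reflected at zero (see [17], Chapter XI), and fix an integer $k\ge2$. The sum of $k$ of them is a squared Bessel process of dimension $k\delta$, so they can return to zero together exactly when $k\delta<2$. We assume this, take $n\ge k$, and write $H_n$ for the first time at which at least $k$ of the processes vanish.

For $k=2$, Berger, Béthencourt and Tardif [2] proved that there is a *persistence exponent* $\theta_n$ such that $\mathbb P(H_n>t)=t^{-\theta_n+o(1)}$. They also gave bounds on it, which place $\theta_3$ within about $0.07$ of $2(1-\delta)$. Profeta [16] recently computed the exponent when $k=n-1$, which includes that case, and pointed to general $k$ as the natural extension of the question.

By splitting the processes into groups of size $k$, or by keeping all but $k-1$ of them positive, one sees that
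$$\lfloor n/k\rfloor(1-k\delta/2)\le\theta_n\le(n-k+1)(1-\delta/2).$$
The growth of $\theta_n$ is thus linear, but to our knowledge not even its slope has been identified. We shall prove that, for all $k$ and $\delta$ as above,
$$\theta_n=\Big(1-\frac\delta2\Big)n-(\kappa+o(1))\,n^{2/(4-\delta)},\qquad n\to\infty, \tag{1}$$
where $\kappa=\kappa(k,\delta)\in(0,\infty)$. We begin with an example that explains the second term.

### 1.1. Preliminary example: statistics of order one

Take $k=2$ and put $\nu=1-\delta/2$. As recalled in Section 2, $\theta_n$ is the infimum of a Rayleigh quotient over functions on $[0,\infty)^n$ that vanish whenever two coordinates do. The function $\prod_i x_i^\nu$ has quotient $\nu n$, and corresponds to the strategy in which no process visits zero. Multiply it by a symmetric statistic of order one:
$$f(x)=\prod_{i=1}^n x_i^{\nu}\,\Big(1+\sum_{i=1}^n\frac{u(x_i)}{x_i^{\nu}}\Big). \tag{2}$$
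Each term of the expanded product keeps at least $n-1$ of the factors $x_i^\nu$. Hence $f$ satisfies the constraint for every continuous $u$, although it need not vanish when only one coordinate does.

The stationary law associated with $x^\nu$ is the Gamma law of parameter $1+\nu$. The smallest of $n$ independent variables with this law has order $n^{-2/(4-\delta)}$. We shall see that concentrating $u$ on this scale lowers the quotient by a multiple of $n^{2/(4-\delta)}$. The main difficulty is to show that statistics of all orders up to $n$, taken together, improve this gain by at most a constant factor.

### 1.2. Discussion of the main results

Our method comes from Peccati's construction [15] of the chaotic decomposition of a Dirichlet–Ferguson process. There, symmetric statistics of a finite urn sample are split into degenerate kernels as in [14], the kernels are normalized by binomial coefficients, and the sample size is sent to infinity, so that the Hoeffding spaces become the levels of a Fock space. We carry a constrained quadratic form through the same steps. Our sample consists of independent Gamma variables, the unnormalized coordinates of a Dirichlet vector, so that the decomposition at finite $n$ is the classical one of Hoeffding [10].

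The proof rests on three facts.

(i) If degeneracy is defined through the weight $x^\nu$ in (2), then a function satisfies the constraint if and only if each of its kernels does (Proposition 2).

(ii) Only kernels of neighbouring orders interact. They do so through evaluation at zero, with strength of order $\sqrt n$ (Proposition 3).

(iii) On constrained kernels, evaluation at zero satisfies a trace inequality whose constant does not depend on the order (Theorem 1).

Formula (1) is then Theorem 2, with $\kappa$ defined in (15). We do not obtain a closed formula for $\kappa$, or for the individual exponents $\theta_n$. We do prove that
$$\kappa\ge\Big(\frac{1-\delta/2}{\Gamma(\delta/2)}\Big)^{2/(4-\delta)},$$
and that, for $k=2$, this bound is asymptotically exact as $\delta\downarrow0$.

### 1.3. A second motivation: order statistics of Brownian motions

Ben-Naim and Krapivsky [1] studied, by approximation and simulation, the probability that a given order statistic of $n$ independent Brownian motions stays positive up to time $t$. For the minimum, the exponent is $n/2$. Our proof shows that for the $k$th smallest, with $k\ge2$ fixed, it is
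$$\frac n2-(\kappa+o(1))\,n^{2/3},\qquad (16\pi)^{-1/3}\le\kappa\le3\Big(\frac{k-1}{16\pi}\Big)^{1/3}. \tag{3}$$
The two problems will be treated together.

### 1.4. Further remarks and organization of the paper

Several of our tools come from elsewhere. Fock space limits of symmetric statistics of independent variables go back to Dynkin and Mandelbaum [6], and the map (8) below is the excitation map of Lewin, Nam, Serfaty and Solovej [12]. Lemma 1 is a local exclusion principle in the sense of Dyson and Lenard [7] and Lundholm and Solovej [13]; see [11] for functions vanishing on diagonals. Lemma 3 uses localization in Fock space, as in Dereziński and Gérard [5].

Section 2 contains a reduction, of a standard kind, to a spectral problem. The decomposition is introduced in Section 3, and the two theorems are proved in Section 4. Section 5 concludes the example above. Section 6 deals with Wright–Fisher diffusions, and Section 7 with two further applications.

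## 2. Spectral description of the exponent

We work in either of the following settings, with $k\ge2$.

**(Be)** $E=[0,\infty)$, $\alpha=\delta/2$, $k\alpha<1$, and $X^i$ is one half of a squared Bessel process of dimension $\delta$.

**(Br)** $E=\mathbb R$, $\alpha=1/2$, and $X^i=W^i|W^i|/2$, where $W^i$ is a standard Brownian motion.

In both cases, we put
$$\nu=1-\alpha,\qquad\gamma=\frac1{2-\alpha},\qquad m(dx)=|x|^{\alpha-1}dx,\qquad\mu(dx)=e^{-|x|}m(dx).$$
Let $Z_j$ be the set of points of $E^j$ with at least $k$ non-positive coordinates; it is empty if $j<k$. Then $H_n$ denotes the hitting time of $Z_n$ by $\mathbf X=(X^1,\dots,X^n)$. Unless otherwise indicated, constants $C$ depend only on the setting, $\alpha$ and $k$.

Let $s(x)=\operatorname{sgn}(x)|x|^\nu$. We write $\mathcal L_j$ for the class of functions $F(s(x_1),\dots,s(x_j))$, where $F$ is Lipschitz on the ball of radius $R$ with a constant bounded by a polynomial in $R$. The elements of $\mathcal L_j$ vanishing on $Z_j$ form the class $\mathcal V_j$, and $\mathcal V_0=\mathbb R$.

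For $w\in\{m,\mu\}$, we denote by $\langle\cdot,\cdot\rangle_w$ and $\|\cdot\|_w$ the inner product and norm of $L^2(w^{\otimes j})$, and set
$$\mathcal E_w(f,g)=\int_{E^j}\sum_{i=1}^j|x_i|\,\partial_if\,\partial_ig\;dw^{\otimes j},\qquad\mathcal E_w(f)=\mathcal E_w(f,f).$$
When $w=m$, we consider only compactly supported functions. All these quantities are then finite on $\mathcal L_j$. For $u\in\mathcal L_1$, the Cauchy–Schwarz inequality gives
$$|u(x)-u(0)|^2\le\frac{|x|^\nu}{\nu}\,\Big|\int_0^x|y|\,u'(y)^2\,m(dy)\Big|. \tag{4}$$

The process $\mathbf Y_t=e^{-t}\mathbf X_{e^t-1}$ has independent coordinates. They are Laguerre diffusions in case (Be), and images of Ornstein–Uhlenbeck processes in case (Br). We use the following standard facts.

(a) $\mathbf Y$ has a continuous symmetric transition density $p_t$ with respect to $\mu^{\otimes n}$, and its semigroup is Hilbert–Schmidt. For one coordinate, the eigenvalues of minus the generator are $0,1,2,\dots$ in case (Be), and $0,\frac12,1,\dots$ in case (Br).

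(b) The Dirichlet form of $\mathbf Y$ is regular, its domain contains $\mathcal L_n$, and it equals $\mathcal E_\mu$ there. The compactly supported elements of $\mathcal L_n$ form a special standard core. For $n=1$, this is the usual description of a linear diffusion, written in the variable $s(x)$; for products, see [3], Chapter V.

(c) Killing $\mathbf Y$ on leaving an open set $G$ restricts the form to the functions vanishing quasi-everywhere outside $G$. The core functions with support in $G$ are dense in the restricted domain ([8], Theorems 4.4.2 and 4.4.3).

**Proposition 1.** *For $n\ge k$, let*
$$\theta_n=\inf\{\mathcal E_\mu(f):f\in\mathcal V_n,\ \|f\|_\mu=1\}. \tag{5}$$
*The infimum is unchanged if $f$ is required to be symmetric and non-negative. For every $x\notin Z_n$, the quantity $t^{\theta_n}\mathbb P_x(H_n>t)$ has a finite positive limit as $t\to\infty$.*

In case (Br), the last assertion is contained in the work of DeBlassie [4].

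**Proof.** The square root of the average of $f^2$ over all permutations of the coordinates belongs to $\mathcal V_n$. It has the same norm as $f$ and no larger energy, which proves the first assertion.

Let $Q_t$ be the semigroup of $\mathbf Y$ killed on leaving $G=E^n\setminus Z_n$. It has a density $q_t\le p_t$, so it is compact and $q_t(x,\cdot)$ is square-integrable for every $x$. By (b) and (c), its norm is $e^{-\theta_nt}$.

For $x\in G$, we have $q_t(x,\cdot)>0$ almost everywhere on $G$. In case (Br), this holds because $G$ is open and connected. In case (Be), if $x\in(0,\infty)^n$, it suffices to consider paths staying in this orthant. From any other point of $G$, the process survives for a short time with positive probability, and is then almost surely in the open orthant.

By the Perron–Frobenius theorem, the top eigenvalue of $Q_t$ is simple and has a normalized eigenfunction $\Phi_n$ that is positive almost everywhere on $G$. Therefore
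$$e^{\theta_nt}Q_t1(x)=e^{\theta_nt}\langle q_1(x,\cdot),Q_{t-1}1\rangle_\mu\longrightarrow e^{\theta_n}\langle q_1(x,\cdot),\Phi_n\rangle_\mu\langle\Phi_n,1\rangle_\mu>0 .$$
Since $Z_n$ is a cone, $\mathbb P_x(H_n>t)=Q_{\log(1+t)}1(x)$. $\square$

## 3. Hoeffding decompositions compatible with the constraint

Define
$$\varphi(x)=\frac{(x_+)^\nu}{\Gamma(1+\nu)^{1/2}},\qquad b=\Big(\frac{\nu}{\Gamma(\nu)}\Big)^{1/2}.$$
Then $\varphi^2\mu$ is the Gamma law of parameter $1+\nu$, and
$$\varphi(x)\,\mu(dx)=\Gamma(1+\nu)^{-1/2}e^{-x}\mathbf 1_{\{x>0\}}\,dx. \tag{6}$$
On $\mathcal L_1$, consider the form $\mathcal Q(u,v)=\mathcal E_\mu(u,v)-\nu\langle u,v\rangle_\mu$. Since $\mathcal E_\mu(\varphi,u)=b\int_0^\infty u'(x)e^{-x}dx$, an integration by parts and (6) yield
$$\mathcal Q(\varphi,u)=-b\,u(0),\qquad u\in\mathcal L_1. \tag{7}$$
In particular, $\mathcal Q(\varphi,\varphi)=0$.

Let $\Pi_i$ be the operator that integrates the $i$th variable against $\varphi\mu$ and multiplies the result by $\varphi(x_i)$. The $\Pi_i$ are commuting orthogonal projections. We call $h\in\mathcal L_j$ *degenerate* if $\Pi_ih=0$ for all $i\le j$. The symmetric degenerate elements of $\mathcal V_j$ form the class $\Xi_j$, with $\Xi_0=\mathbb R$.

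For finite sequences $\mathbf h=(h_j)_{j\ge0}$ of symmetric functions $h_j\in\mathcal V_j$, we define inner products and energies by summing over $j$. The *trace* of $\mathbf h$ is the sequence
$$(\mathsf T\mathbf h)_j(x_1,\dots,x_j)=\sqrt{j+1}\;h_{j+1}(x_1,\dots,x_j,0).$$

**Proposition 2.** *The formula*
$$f(x)=\sum_{j=0}^n\binom nj^{-1/2}\sum_{S\subset\{1,\dots,n\},\,|S|=j}h_j(x_S)\prod_{i\notin S}\varphi(x_i) \tag{8}$$
*defines a bijection from $\Xi_0\times\dots\times\Xi_n$ onto the symmetric elements of $\mathcal V_n$. Moreover, $\|f\|_\mu=\|\mathbf h\|_\mu$.*

**Proof.** Two operations preserve the classes $\mathcal V_j$. The first is the integration of a variable against $\varphi\mu$, because $x\in Z_{j-1}$ implies $(x,y)\in Z_j$ for all $y$. The second is multiplication by $\varphi(y)$, where $y$ is a new variable. Indeed, if $(x,y)\in Z_j$, then either $x\in Z_{j-1}$, or $y\le0$ and $\varphi(y)=0$. It follows that (8) defines an element of $\mathcal V_n$, and that each $\Pi_i$ preserves $\mathcal V_j$.

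Conversely, let $f\in\mathcal V_n$ be symmetric. It is the orthogonal sum of the functions
$$f_S=\prod_{i\in S}(I-\Pi_i)\prod_{i\notin S}\Pi_if .$$
By the preceding remarks and by symmetry, $f_S$ has the form of the term indexed by $S$ in (8), with $h_{|S|}\in\Xi_{|S|}$. Applying the same projections to (8) proves uniqueness, and orthogonality gives the identity of norms. $\square$

In case (Be), formula (8) divided by $\prod_i\varphi(x_i)$ is the Hoeffding decomposition of the statistic $f/\prod_i\varphi(x_i)$ of $n$ independent Gamma variables of parameter $1+\nu$.

**Proposition 3.** *If $f$ and $\mathbf h$ are related by (8), then*
$$\mathcal E_\mu(f)-\nu n\|f\|_\mu^2=\sum_{j=0}^n\big(\mathcal E_\mu(h_j)-\nu j\|h_j\|^2_\mu\big)-2b\sum_{j=0}^{n-1}\sqrt{n-j}\,\langle h_j,(\mathsf T\mathbf h)_j\rangle_\mu. \tag{9}$$

**Proof.** Let $\mathcal Q_i$ be the form $\mathcal Q$ applied in the $i$th variable and integrated against $\mu$ in the others. The left side of (9) equals $\sum_i\sum_{S,S'}\mathcal Q_i(f_S,f_{S'})$.

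If $S$ and $S'$ differ at an index other than $i$, the term vanishes by degeneracy. If $S=S'$ and $i\notin S$, it vanishes because $\mathcal Q(\varphi,\varphi)=0$. The terms with $i\in S=S'$ add up to the first sum in (9).

There remain the terms with $i\notin S$ and $S'=S\cup\{i\}$, each of which occurs twice by symmetry of $\mathcal Q_i$. If $|S|=j$, then (7) gives
$$\mathcal Q_i(f_S,f_{S'})=-b\binom nj^{-1/2}\binom n{j+1}^{-1/2}\langle h_j,h_{j+1}(\cdot,0)\rangle_\mu .$$
There are $\binom nj(n-j)$ such pairs $(S,i)$. The product of this number and the two binomial factors is $\sqrt{(n-j)(j+1)}$. $\square$

## 4. Main results

### 4.1. A trace inequality for kernels of arbitrary order

For $x\in E^j$, let $\rho(x)$ be the $k$th smallest of $|x_1|,\dots,|x_j|$, with $\rho=\infty$ if $j<k$. We also put $I_r=E\cap[-r,r]$. Note that $e^{-1}m\le\mu\le m$ on $I_1$.

**Lemma 1.** *For $w\in\{m,\mu\}$, $j\ge1$, $f\in\mathcal V_j$ and $0<r\le1$,*
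$$\int_{\{\rho\le r\}}\rho^{-\alpha}f^2\,dw^{\otimes j}\le Cr^\nu\,\mathcal E_w(f). \tag{10}$$
*In case (Be), the constant $C$ stays bounded as $\alpha\downarrow0$ with $k$ fixed.*

**Proof.** We first show that, for $f\in\mathcal V_k$,
$$\int_{I_r^k}f^2\,dm^{\otimes k}\le Cr\int_{I_r^k}\sum_i|x_i|(\partial_if)^2\,dm^{\otimes k}. \tag{11}$$
In case (Br), we pass to the variables $s(x_i)$. Then (11) is the Poincaré inequality on a cube of side $2\sqrt r$, for a function vanishing on a fraction $2^{-k}$ of its volume.

In case (Be), write $x=Rz$, where $R=\sum_ix_i$ and $z$ lies in the simplex. The measure $m^{\otimes k}$ is the product of $R^{k\alpha-1}dR$ and a measure on the simplex. The cube is given by $R\le R_z$, for some $R_z\le kr$. Since $f(0)=0$, we have, for $R\le R_z$,
$$f(Rz)^2\le\frac{R^{1-k\alpha}}{1-k\alpha}\int_0^{R_z}t\,\Big(\frac d{dt}f(tz)\Big)^2t^{k\alpha-1}dt .$$
By Jensen's inequality, $t\,(\frac d{dt}f(tz))^2\le\sum_ix_i(\partial_if)^2$ at $x=tz$. Multiplying by $R^{k\alpha-1}$ and integrating in $R$ and $z$, we obtain (11) with $C=k/(1-k\alpha)$. In both cases, (11) also holds for $\mu$, with $C$ multiplied by $e^k$.

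Now let $f\in\mathcal V_j$. Partition $\{\rho\le r\}$ according to the set $S=\{i:x_i\in I_r\}$, which has at least $k$ elements. Each cell is a product set. On it, we apply (11) to the first $k$ variables in $S$, the others being fixed. As the cells are disjoint, summation gives
$$\int_{\{\rho\le r\}}f^2\,dw^{\otimes j}\le Cr\,\mathcal E_w(f),$$
with the same constant for all $j$. Splitting the range of $\rho$ dyadically, we bound the left side of (10) by $C\sum_{l\ge0}(2^{-l-1}r)^{-\alpha}\,2^{-l}r\,\mathcal E_w(f)$. The sum equals $2^\alpha r^\nu/(1-2^{-\nu})$. $\square$

**Theorem 1.** *Let $w\in\{m,\mu\}$ and $0<r\le1$. Every finite sequence $\mathbf h$ of symmetric functions $h_j\in\mathcal V_j$ satisfies*
$$\|\mathsf T\mathbf h\|_w^2\le C\big(r^\nu\mathcal E_w(\mathbf h)+r^{-\alpha}\|\mathbf h\|_w^2\big), \tag{12}$$
*where $C$ does not depend on the length of the sequence.*

**Proof.** The measure $\alpha t^{-\alpha}m$ is a probability on $(0,t)$. The triangle inequality in its $L^2$ space, together with (4), gives for $u\in\mathcal L_1$
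$$|u(0)|\le\Big(\alpha t^{-\alpha}\int_0^tu^2\,dm\Big)^{1/2}+\Big(\frac{\alpha t^\nu}\nu\int_0^tx\,u'^2\,dm\Big)^{1/2}. \tag{13}$$
Let $f\in\mathcal V_j$. Let $t_i$ be the minimum of $r$ and the $(k-1)$th smallest of the numbers $|x_l|$, $l\ne i$, with $t_i=r$ if $j<k$. This quantity does not depend on $x_i$ and is positive almost everywhere. We apply (13) in the $i$th variable with $t=t_i$, square, integrate in the other variables and sum over $i$:
$$\sum_i\big\|f|_{x_i=0}\big\|_w^2\le Cr^\nu\mathcal E_w(f)+C\int\sum_it_i^{-\alpha}\mathbf 1_{\{0<x_i<t_i\}}f^2\,dw^{\otimes j}.$$
If $0<x_i<t_i$, then $t_i=r\wedge\rho(x)$. In particular $|x_i|<\rho(x)$, which is possible for at most $k-1$ indices. The last integral is thus at most $(k-1)\int(r\wedge\rho)^{-\alpha}f^2\,dw^{\otimes j}$. By Lemma 1, this is at most $C(r^\nu\mathcal E_w(f)+r^{-\alpha}\|f\|_w^2)$.

For $f=h_j$, the left side of the last display is $\|(\mathsf T\mathbf h)_{j-1}\|_w^2$. It remains to sum over $j$. $\square$

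### 4.2. The limiting Fock space

Let $\mathcal F$ be the space of finite sequences $\Psi=(\psi_j)_{j\ge0}$, where $\psi_j\in\mathcal V_j$ is symmetric and compactly supported. It is a subspace of the symmetric Fock space over $L^2(m)$. For $\lambda>0$, the dilation $\psi_j^\lambda(x)=\lambda^{j\alpha/2}\psi_j(\lambda x)$ is a bijection of $\mathcal F$, and
$$\|\Psi^\lambda\|_m=\|\Psi\|_m,\qquad\mathcal E_m(\Psi^\lambda)=\lambda\,\mathcal E_m(\Psi),\qquad\langle\Psi^\lambda,\mathsf T\Psi^\lambda\rangle_m=\lambda^{\alpha/2}\langle\Psi,\mathsf T\Psi\rangle_m. \tag{14}$$
The constant in (1) and (3) is
$$\kappa=\sup\big\{2b\langle\Psi,\mathsf T\Psi\rangle_m-\mathcal E_m(\Psi):\Psi\in\mathcal F,\ \|\Psi\|_m=1\big\}. \tag{15}$$

**Proposition 4.** *We have $0<\kappa<\infty$. Moreover, for all $g>0$ and $\Psi\in\mathcal F$,*
$$2bg\langle\Psi,\mathsf T\Psi\rangle_m-\mathcal E_m(\Psi)\le\kappa g^{2\gamma}\|\Psi\|_m^2. \tag{16}$$

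**Proof.** If $\|\Psi\|_m=1$, then $2b\langle\Psi,\mathsf T\Psi\rangle_m\le b^2+\|\mathsf T\Psi\|_m^2$. Taking $r$ in (12) so that $Cr^\nu\le1$ shows that $\kappa<\infty$. For positivity, normalize $(1,\varepsilon u,0,\dots)$, where $u(0)>0$ and $\varepsilon>0$ is small. Finally, (16) follows from (14), because $g\lambda^{\alpha/2}=\lambda$ when $\lambda=g^{2\gamma}$. $\square$

To compare (9) with (15), we must remove the negative terms $-\nu j\|h_j\|_\mu^2$ and pass from $\mu$ to $m$. The next lemma does this in one variable, and it is here that degeneracy is needed. Write $\mathcal Q(u)=\mathcal Q(u,u)$ and
$$B(u)=u(0)^2+\int_{\{x<0\}}u^2\,d\mu+\langle u,\varphi\rangle_\mu^2 .$$
The last term vanishes for degenerate $u$.

**Lemma 2.** *For every $\varepsilon\in(0,1)$, there exist $c_\varepsilon,C_\varepsilon>0$ and a compactly supported $\zeta\in\mathcal L_1$, with $\zeta(0)=1$ and $0\le\zeta(x)\le e^{-|x|/2}$, such that for all $u\in\mathcal L_1$*
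$$(1-\varepsilon)\,\mathcal E_m(\zeta u)+c_\varepsilon\big(\mathcal E_\mu(u)+\|u\|_\mu^2\big)\le\mathcal Q(u)+C_\varepsilon B(u). \tag{17}$$

**Proof.** *Step 1.* Let $v=(u-u(0))\mathbf 1_{\{x>0\}}$, and put $g=v/\varphi$ on $(0,\infty)$. Since $g$ is bounded near zero, the function $\varphi g^2$, extended by zero, belongs to $\mathcal L_1$. We use the identity $v'^2=\varphi^2g'^2+\varphi'(\varphi g^2)'$, formula (7), and the Poincaré inequality $\operatorname{Var}g(\xi)\le\mathbb E[\xi g'(\xi)^2]$ for a Gamma variable $\xi$. They give
$$\mathcal Q(v)=\int_0^\infty xg'^2\varphi^2\,d\mu\ge\|v\|_\mu^2-\langle v,\varphi\rangle_\mu^2 .$$
Both $\|u-v\|_\mu^2$ and $\langle v,\varphi\rangle_\mu^2$ are at most $CB(u)$. Hence $(1+\nu)\|v\|_\mu^2\le\mathcal E_\mu(u)+CB(u)$. Since $\|u\|_\mu^2\le\frac32\|v\|_\mu^2+3\|u-v\|_\mu^2$ and $\nu/(1+\nu)\le\frac12$, we obtain
$$\nu\|u\|_\mu^2\le\tfrac34\,\mathcal E_\mu(u)+CB(u). \tag{18}$$
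In particular, for some $c>0$,
$$c\big(\mathcal E_\mu(u)+\|u\|^2_\mu\big)\le\mathcal Q(u)+CB(u). \tag{19}$$

*Step 2.* For $r\in(0,1)$, put $J=\int_{I_r}|x|u'^2\,dm$. Write $u=u_1+u_2$, where $u_1(0)=0$ and $u_1'=u'\mathbf 1_{I_r}$. Then $\mathcal E_\mu(u)\ge e^{-r}J+\mathcal E_\mu(u_2)$, and $\sup u_1^2\le r^\nu J/\nu$ by (4). Applying (18) to $u_2$, we find
$$\nu\|u\|_\mu^2\le\tfrac43\nu\|u_2\|_\mu^2+4\nu\|u_1\|_\mu^2\le\mathcal E_\mu(u_2)+CB(u)+Cr^\nu J .$$
It follows that
$$(e^{-r}-Cr^\nu)J\le\mathcal Q(u)+CB(u). \tag{20}$$

*Step 3.* Let $\chi$ equal $1$ on $I_{r^2}$, $0$ outside $I_r$, and $\log(|x|/r)/\log r$ in between. Put $\zeta=\chi e^{-|x|/2}$, so that $|x\zeta'(x)|\le\eta:=r/2+1/|\log r|$. Hardy's inequality reads
$$\int_{I_r}|x|^{\alpha-2}(u-u(0))^2\,dx\le4\nu^{-2}J .$$
Since $(\zeta u)'=\zeta u'+\zeta'\,(u-u(0))+\zeta'u(0)$, we deduce that
$$\mathcal E_m(\zeta u)^{1/2}\le(1+2\eta/\nu)J^{1/2}+\mathcal E_m(\zeta)^{1/2}|u(0)| .$$
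For $r$ small enough, this and (20) give $(1-\varepsilon/2)\,\mathcal E_m(\zeta u)\le\mathcal Q(u)+C_\varepsilon B(u)$. Averaging this inequality and (19), with weights $1-\varepsilon/2$ and $\varepsilon/2$, yields (17). $\square$

For $\zeta$ as in Lemma 2 and $\mathbf h$ as in Theorem 1, define
$$\mathcal K(\mathbf h)=\sum_{j\ge1}j\int_{E^{j-1}}\mathcal E_m\big(\zeta\,h_j(\cdot,y)\big)\,\mu^{\otimes(j-1)}(dy).$$

**Lemma 3.** *For every $g>0$,*
$$2bg\langle\mathbf h,\mathsf T\mathbf h\rangle_\mu-\mathcal K(\mathbf h)\le\kappa g^{2\gamma}\|\mathbf h\|_\mu^2 .$$

**Proof.** We have $\mu=\zeta^2m+\tilde\mu$, where $\tilde\mu$ is a positive measure. For $l\ge0$ and $y\in E^l$, define $\Psi_y\in\mathcal F$ by
$$(\Psi_y)_j(x)=\binom{j+l}{l}^{1/2}h_{j+l}(x,y)\prod_{i=1}^j\zeta(x_i).$$
Let $\int dy$ stand for $\sum_l\int_{E^l}\tilde\mu^{\otimes l}(dy)$. With $N=j+l$, we have
$$j\binom Nl=N\binom{N-1}l,\qquad\sqrt{j+1}\,\binom Nl^{1/2}\binom{N+1}l^{1/2}=\sqrt{N+1}\,\binom Nl .$$
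We expand the tensor powers of $\zeta^2m+\tilde\mu$ and use these identities, the symmetry of the kernels, and $\zeta(0)=1$. This gives
$$\int\|\Psi_y\|_m^2\,dy=\|\mathbf h\|_\mu^2,\qquad\int\mathcal E_m(\Psi_y)\,dy=\mathcal K(\mathbf h),\qquad\int\langle\Psi_y,\mathsf T\Psi_y\rangle_m\,dy=\langle\mathbf h,\mathsf T\mathbf h\rangle_\mu .$$
The result follows on applying (16) to $\Psi_y$ and integrating. $\square$

### 4.3. Asymptotics of the exponent

**Theorem 2.** *In both settings, with $\kappa$ given by (15),*
$$\lim_{n\to\infty}\frac{\nu n-\theta_n}{n^\gamma}=\kappa .$$

**Proof.** *Lower bound on $\theta_n$.* Let $f\in\mathcal V_n$ be symmetric with $\|f\|_\mu=1$, and let $\mathbf h$ be its sequence of kernels. We apply (17) in each variable of each $h_j$, integrate in the other variables, and sum. The kernels are degenerate, and a point at which $h_j\ne0$ has fewer than $k$ negative coordinates. The terms $B$ therefore add up to at most $\|\mathsf T\mathbf h\|_\mu^2+k$.

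By Theorem 1, with $r$ small enough, $C_\varepsilon\|\mathsf T\mathbf h\|_\mu^2$ is at most $c_\varepsilon\mathcal E_\mu(\mathbf h)$ plus a constant. Hence, for some $C_\varepsilon'$ independent of $n$ and $f$,
$$\sum_j\big(\mathcal E_\mu(h_j)-\nu j\|h_j\|_\mu^2\big)\ge(1-\varepsilon)\mathcal K(\mathbf h)+c_\varepsilon\sum_jj\|h_j\|_\mu^2-C'_\varepsilon .$$
Let $|\mathbf h|=(|h_j|)_j$. The last sum in (9) is at most $\sqrt n\,\langle|\mathbf h|,\mathsf T|\mathbf h|\rangle_\mu$, and $\mathcal K(|\mathbf h|)=\mathcal K(\mathbf h)$. Lemma 3 does not require degeneracy, so we may apply it to $|\mathbf h|$ with $g=\sqrt n/(1-\varepsilon)$. Formula (9) then gives
$$\mathcal E_\mu(f)\ge\nu n-(1-\varepsilon)^{1-2\gamma}\kappa n^\gamma+c_\varepsilon\sum_jj\|h_j\|_\mu^2-C_\varepsilon'. \tag{21}$$
By Proposition 1, and since $\varepsilon$ is arbitrary, $\limsup_n n^{-\gamma}(\nu n-\theta_n)\le\kappa$.

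*Upper bound on $\theta_n$.* Fix $\Psi\in\mathcal F$ with $\|\Psi\|_m=1$, and let $n$ exceed its length. Put $\lambda=n^\gamma$ and
$$h_j=\prod_{i=1}^j(I-\Pi_i)\,\psi_j^\lambda\in\Xi_j .$$
We claim that, as $n\to\infty$,
$$\|h_j\|_\mu\to\|\psi_j\|_m,\qquad\frac{\mathcal E_\mu(h_j)}\lambda\to\mathcal E_m(\psi_j),\qquad\frac{\langle h_j,(\mathsf T\mathbf h)_j\rangle_\mu}{\lambda^{\alpha/2}}\to\langle\psi_j,(\mathsf T\Psi)_j\rangle_m. \tag{22}$$
With $\Psi^\lambda$ in place of $\mathbf h$, this follows from a change of variables and dominated convergence.

The difference $h_j-\psi_j^\lambda$ is a signed sum of terms indexed by the non-empty sets $U\subset\{1,\dots,j\}$. By (6), these terms are
$$\Big(\prod_{i\in U}\Pi_i\Big)\psi_j^\lambda(x)=\lambda^{-|U|(1-\alpha/2)}\,\omega^\lambda(x_{U^c})\prod_{i\in U}\varphi(x_i),$$
where $\omega^\lambda$ is the dilation of
$$\omega(z)=\Gamma(1+\nu)^{-|U|/2}\int_{(0,\infty)^U}\psi_j(z,y)\,e^{-\sum_iy_i/\lambda}\,dy .$$
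Uniformly in $\lambda$, the function $\omega$ is bounded, is Lipschitz in the variables $s(z_i)$, and has bounded support. Each term therefore has norm $o(1)$ and energy $o(\lambda)$, and its restriction to $\{x_j=0\}$ has norm $o(\lambda^{\alpha/2})$. This proves (22).

Let $f$ be given by (8). Since $\sqrt n\,\lambda^{\alpha/2}=\lambda$, relations (9) and (22) show that $\|f\|_\mu\to1$ and
$$n^{-\gamma}\big(\nu n\|f\|_\mu^2-\mathcal E_\mu(f)\big)\longrightarrow2b\langle\Psi,\mathsf T\Psi\rangle_m-\mathcal E_m(\Psi).$$
Using (5) and taking the supremum over $\Psi$, we obtain $\liminf_nn^{-\gamma}(\nu n-\theta_n)\ge\kappa$. $\square$

## 5. Statistics of order one (conclusion)

The functions (2) correspond to sequences $(\psi_0,\psi_1,0,\dots)$ in (15), for which the problem can be solved explicitly. The next result gives the resulting bound and two cases in which it is close to the truth.

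**Proposition 5.**

1. *In case (Be), $\kappa\ge(\nu/\Gamma(\alpha))^\gamma$.*
2. *In case (Be) with $k=2$, $\kappa\sim\sqrt{\delta/2}$ as $\delta\downarrow0$.*
3. *In case (Br), $\kappa$ satisfies the bounds in (3).*

**Proof.** On the half-line, the transition density from $0$ to $0$, relative to $m$, of the diffusion with generator $x\partial^2+\alpha\partial$ is $t^{-\alpha}/\Gamma(\alpha)$. Its Laplace transform is $G_\lambda=\Gamma(\nu)\lambda^{-\nu}/\Gamma(\alpha)$. By the reproducing property of the resolvent density, $G_\lambda$ is the best constant in
$$u(0)^2\le G_\lambda\int_0^\infty(xu'^2+\lambda u^2)\,dm. \tag{23}$$
For $\Psi=(1,bu,0,\dots)$, we have
$$2b\langle\Psi,\mathsf T\Psi\rangle_m-\mathcal E_m(\Psi)-\lambda\|\Psi\|_m^2=b^2\big(2u(0)-\mathcal E_m(u)-\lambda\|u\|_m^2\big)-\lambda .$$
The supremum of the right side over $u$ is $b^2G_\lambda-\lambda$ in case (Be), and $b^2G_\lambda/2-\lambda$ in case (Br). Whenever it is positive, $\kappa>\lambda$. This proves part 1 and the lower bound in part 3.

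From now on, let $\|\Psi\|_m=1$. In case (Br), we apply (23) on the negative half-line in each variable. At most $k-1$ coordinates are negative where $\psi_j\ne0$, so that $\sqrt\lambda\,\|\mathsf T\Psi\|_m^2\le\mathcal E_m(\Psi)+\lambda(k-1)$. Since $2b\|\mathsf T\Psi\|_m\le b^2/\sqrt\lambda+\sqrt\lambda\,\|\mathsf T\Psi\|_m^2$, we get
$$\kappa\le b^2/\sqrt\lambda+\lambda(k-1).$$
Minimizing over $\lambda$, with $b^2=1/(2\sqrt\pi)$, completes part 3.

For part 2, let $N(x)$ be the number of coordinates of $x$ in $[0,1]$. We apply (13) to $u=\sqrt{j+1}\,\psi_{j+1}(x,\cdot)$ with $t=1\wedge\min_ix_i$, and take $L^2$ norms on $\{N=0\}$ and on $\{N\ge1\}$. By symmetry, and by (10) for the second set,
$$\|\mathbf 1_{\{N=0\}}\mathsf T\Psi\|_m\le\sqrt\alpha\,\|\mathbf 1_{\{N=1\}}\Psi\|_m+C\sqrt{\alpha\,\mathcal E_m(\Psi)},\qquad\|\mathbf 1_{\{N\ge1\}}\mathsf T\Psi\|_m\le C\sqrt{\alpha\,\mathcal E_m(\Psi)},$$
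with $C$ bounded as $\alpha\downarrow0$. Since $2\|\mathbf 1_{\{N=0\}}\Psi\|_m\|\mathbf 1_{\{N=1\}}\Psi\|_m\le1$, it follows that
$$2\langle\Psi,\mathsf T\Psi\rangle_m\le\sqrt\alpha+C\sqrt{\alpha\,\mathcal E_m(\Psi)} .$$
Thus $\kappa\le b\sqrt\alpha+C\alpha$. Both this bound and that of part 1 are equivalent to $\sqrt\alpha$ as $\alpha\downarrow0$. $\square$

## 6. Connections with multiallele diffusion models

Consider case (Be) with $n>k$. The neutral Wright–Fisher diffusion with $n$ alleles and generator
$$\sum_{i,l}z_i(\mathbf 1_{\{i=l\}}-z_l)\,\partial_i\partial_l+\alpha\sum_i(1-nz_i)\,\partial_i$$
is reversible for the Dirichlet law $\pi$ with parameters $(\alpha,\dots,\alpha)$. Its energy is $\int\mathcal W(g)\,d\pi$, where $\mathcal W(g)=\sum_iz_i(\partial_ig)^2-(\sum_iz_i\partial_ig)^2$. Its eigenspaces are the spaces of multiple integrals of the corresponding Dirichlet–Ferguson process (see [9] and [15], Section 6).

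We now kill the diffusion as soon as $k$ alleles are absent at the same time. The principal eigenvalue $\Lambda_n$ is the infimum of $\int\mathcal W(g)\,d\pi/\int g^2\,d\pi$ over the non-zero restrictions $g$ of elements of $\mathcal V_n$ to the simplex.

**Corollary 1.** *We have $\Lambda_n=\theta_n(\theta_n+n\alpha-1)$, and therefore*
$$\Lambda_n=\nu n^2-\big((1+\nu)\kappa+o(1)\big)\,n^{1+\gamma}.$$

**Proof.** In the coordinates $x=Rz$, the measure $\mu^{\otimes n}$ is proportional to the product of $R^{n\alpha-1}e^{-R}dR$ and $\pi$. Moreover,
$$\sum_ix_i(\partial_if)^2=R(\partial_Rf)^2+R^{-1}\mathcal W\big(f(R\,\cdot)\big).$$
By fact (c) of Section 2, we may assume in (5) that $f$ has compact support away from the origin. Taking $u(R)=\|f(R\,\cdot)\|_{L^2(\pi)}$ for one inequality, and $f=u(R)g(z)$ for the other, we obtain
$$\theta_n=\inf_u\frac{\int(Ru'^2+\Lambda_nu^2/R)\,R^{n\alpha-1}e^{-R}dR}{\int u^2R^{n\alpha-1}e^{-R}dR},$$
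where $u$ is Lipschitz and compactly supported in $(0,\infty)$.

Let $\xi$ be the larger root of $\xi(\xi+n\alpha-1)=\Lambda_n$, and put $p=2\xi+n\alpha\ge1$. The substitution $u=R^\xi v$ turns the quotient into
$$\xi+\frac{\int v'^2R^pe^{-R}dR}{\int v^2R^{p-1}e^{-R}dR}.$$
As $p\ge1$, logarithmic cutoffs of the constant function show that the last fraction has infimum zero. Hence $\theta_n=\xi$, and Theorem 2 gives the expansion. $\square$

## 7. Further applications

(a) *The surviving processes.* The probability $\Phi_n^2\,\mu^{\otimes n}$ is the stationary law of $\mathbf Y$ conditioned never to hit $Z_n$. Similarly, $\varphi^2\mu$ is the stationary law of one coordinate conditioned to stay positive. The next result says that the two conditionings have asymptotically the same effect on any $o(n^{1-\gamma})$ coordinates.

**Corollary 2.** *In both settings, the law of $l$ given coordinates under $\Phi_n^2\,\mu^{\otimes n}$ is within total variation distance $C\sqrt{l\,n^{\gamma-1}}$ of the law of $l$ independent Gamma variables of parameter $1+\nu$.*

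**Proof.** Choose a minimizing sequence in (5) of symmetric non-negative functions. It converges to $\Phi_n$ in $L^2$, because $\theta_n$ is a simple isolated eigenvalue. Also, $\theta_n\le\nu n$, as is seen by testing with $\varphi^{\otimes n}$.

For $f$ as in (8), we have $n\|(I-\Pi_1)f\|_\mu^2=\sum_jj\|h_j\|_\mu^2$. Passing to the limit in (21), with $\varepsilon=1/2$, we obtain $\|(I-\Pi_1)\Phi_n\|_\mu^2\le Cn^{\gamma-1}$. The function $F=\Pi_1\cdots\Pi_l\Phi_n$ therefore satisfies
$$1-\|F\|_\mu^2=\|\Phi_n-F\|_\mu^2\le Cl\,n^{\gamma-1}.$$
The marginal of $F^2\mu^{\otimes n}$ on the first $l$ coordinates is $\|F\|_\mu^2(\varphi^2\mu)^{\otimes l}$. Since $\int|\Phi_n^2-F^2|\,d\mu^{\otimes n}\le2\|\Phi_n-F\|_\mu$, the result follows. $\square$

(b) *Dimensions close to $2/k$.* The convergence in (1) is not uniform in $\delta$. Near the critical dimension, the $\binom nk$ constraints act as if they were independent.

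**Proposition 6.** *In case (Be), put $\beta=1-k\alpha$. For all $n\ge k$,*
$$0\le\frac1{\theta_n}-\frac1{\binom nk\beta}\le k+1 .$$
*In particular, for $k=2$ and each fixed $n$, $\theta_n\sim\binom n2(1-\delta)$ as $\delta\uparrow1$.*

**Proof.** Let $\mathcal G$ be the generator of $\mathbf Y$. For a set $S$ of $k$ indices, the function $v_S=(\sum_{i\in S}x_i)^\beta$ satisfies $\mathcal Gv_S=-\beta v_S$ outside $Z_n$. Each $v_S$ is non-decreasing in all coordinates, so $v=\prod_Sv_S$ satisfies $\mathcal Gv\ge-\binom nk\beta v$ there. As $v$ is continuous, has polynomial growth and vanishes on $Z_n$, Itô's formula gives $Q_tv\ge e^{-\binom nk\beta t}v$. Hence $\theta_n\le\binom nk\beta$.

For the other inequality, normalize $\mu$ to be a probability, which does not affect (5). Let $\sigma$ be the law obtained by setting $k$ uniformly chosen coordinates to zero and drawing the others independently from $\mu$. Let $g_t$ be the density of $\mathbf Y_t$ when $\mathbf Y_0$ has law $\sigma$. We expand it in eigenfunctions as $g_t=1+\sum_{j\ge1}e^{-jt}g^{(j)}$.

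For one coordinate, the transition density from $0$ to $0$ is $(1-e^{-t})^{-\alpha}$. If $L$ is the size of the intersection of two independent uniform sets of $k$ indices, it follows that
$$\sum_{j\ge1}e^{-jt}\|g^{(j)}\|_\mu^2=\mathbb E\big[(1-e^{-t})^{-\alpha L}\big]-1 .$$
For $0\le c<1$, we have $\int_0^\infty((1-e^{-t})^{-c}-1)\,dt\le1/(1-c)$. Also, $1-\alpha L\ge1/k$ when $L<k$. Integration in $t$ therefore yields
$$M:=\sum_{j\ge1}\frac{\|g^{(j)}\|_\mu^2}j\le\frac1{\binom nk\beta}+k .$$
If $f\in\mathcal V_n$, then $\langle f,g_t\rangle_\mu\to\int f\,d\sigma=0$ as $t\downarrow0$. By the Cauchy–Schwarz inequality, $\langle f,1\rangle_\mu^2\le M\,\mathcal E_\mu(f)$. The variance of $f$ is at most $\mathcal E_\mu(f)$, so that $\|f\|_\mu^2\le(1+M)\,\mathcal E_\mu(f)$. We conclude by (5). $\square$
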